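\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setenumerate{label=(\alph*), font=\normalfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Imm}{\operatorname{Imm}}

\begin{document}

\title[Universality for immaculate line bundles]{Universality for the asymptotics of immaculate line bundles on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borisov and Duncan showed that the limiting directions of immaculate line bundles on a smooth toric Deligne-Mumford stack form a rational polyhedral set. We prove the converse: every rational polyhedral subset of a real projective space occurs, for a smooth projective toric variety of any given dimension $d\ge 3$. We also prove that, for stacks of any fixed dimension $d\ge 3$, deciding whether there are infinitely many immaculate line bundles is NP-complete.
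\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a smooth proper toric Deligne-Mumford stack, $d$ is its dimension, and the ground field is algebraically closed of characteristic zero. A line bundle with no cohomology in any degree is called \emph{immaculate} \cite{ABKW}, and such line bundles form a subset $\Imm(X)$ of $\Pic(X)$. Let $\Imm^\infty(X)\subseteq\mathbb P(\Pic_\R(X))$ be the set of limiting directions of sequences of distinct elements of $\Imm(X)$. It is nonempty exactly when $\Imm(X)$ is infinite.

\smallskip
Borisov and Duncan \cite[Theorem 1.2]{BD} expressed $\Imm^\infty(X)$ in terms of the forbidden cones of \cite{BH}; we recall their formula in Section~\ref{sec:null}. It shows that $\Imm^\infty(X)$ is \emph{rational polyhedral}, that is, the projectivization of a finite union of rational polyhedral cones. It does not say which such sets occur. For $d=2$ the set is finite by work of Wang \cite[Section 4]{Wang}, and the infinite families found in \cite{ABKW,BW} run along linear subspaces. Our main result is that from dimension three on there is no further restriction.

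\begin{theorem}\label{thm:class}
Fix $d\ge 3$. For a subset $P\subseteq\mathbb{RP}^{s-1}$ the following are equivalent.
\begin{enumerate}
\item The set $P$ is rational polyhedral.
\item There are a smooth proper toric Deligne-Mumford stack $X$ and an injective rational linear map $\iota:\R^s\to\Pic_\R(X)$ with $\Imm^\infty(X)=\iota(P)$.
\item The same holds with $X$ a smooth projective toric variety of dimension $d$.
\end{enumerate}
\end{theorem}

In particular, every finite simplicial complex is homeomorphic to $\Imm^\infty(X)$ for a smooth projective toric threefold $X$, and $\Imm(X)$ need not be a finite union of cosets of subgroups. The construction also controls $\Imm(X)$ itself, up to bounded distance.

\begin{theorem}\label{thm:main}
Let $d\ge3$, and let $K\subseteq\R^s$ be a nonempty finite union of rational polyhedral cones with $K=-K$. There are a smooth projective toric variety $X$ of dimension $d$, a line bundle $\cL_0$, and linearly independent line bundles $\cL_1,\dots,\cL_s$ on $X$ with the following properties.
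\begin{enumerate}
\item For $a\in\Z^s$, the line bundle $\cL_0\otimes\cL_1^{a_1}\otimes\dots\otimes\cL_s^{a_s}$ is immaculate if and only if $a\in K$.
\item All of $\Imm(X)$ lies within a bounded distance of the set of immaculate line bundles in \textup{(a)}.
\end{enumerate}
\end{theorem}

The criterion of \cite[Theorem 1.1]{BD} for $\Imm(X)$ to be infinite involves all the forbidden cones, and there can be exponentially many. A condition that is easy to check on the fan was proposed in \cite[Section 5]{BW}; see also \cite[Remark 4.5]{BD}. The same construction shows that no efficient criterion exists unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:np}
Fix $d\ge3$. It is NP-complete to decide whether $\Imm(X)$ is infinite, given the $d$-dimensional stacky fan of $X$ with its vectors written in binary.
\end{theorem}

\begin{remark}
Dimension three is the threshold. By \cite{Wang}, for $d=2$ the set $\Imm(X)$ is contained in finitely many lines, and it is infinite if and only if the fan has two opposite rays.
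\end{remark}

The proof encodes $K$ by piecewise linear saddle functions on a polygon, and then extends these functions to the sphere along a pinwheel of disjoint great semicircles. Saddle functions, vertices with a reflex angle and disjoint semicircles appear together in Panina's work on hyperbolic virtual polytopes \cite{Pan1,Pan2}. We borrow this point of view, though we use no results from that theory.

\section{Null Functions}\label{sec:null}

We use the conventions of \cite{BD}. Let $(N,\Sigma,\{v_1,\dots,v_n\})$ be the stacky fan of $X$ in the sense of \cite{BCS}, with $N$ free, and let $M$ be the dual lattice. Write $\bar E_i\in\Pic_\R(X)$ for the classes of the invariant divisors. The map $\psi\mapsto\sum_i\psi(v_i)\bar E_i$ identifies the $\Sigma$-piecewise linear functions on $N_\R$, modulo $M_\R$, with $\Pic_\R(X)$.

We view $\Sigma$ as a triangulation of the sphere $S$ of rays in $N_\R$. A space is \emph{acyclic} if it is nonempty and its reduced rational homology vanishes. A set $I\subseteq\{1,\dots,n\}$ is \emph{tempting} if the induced subcomplex $\Sigma|_I$ is not acyclic. Its \emph{forbidden cone} is then $q_I+C_I$, where
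\[
q_I=-\sum_{i\in I}\bar E_i,\qquad
C_I=\sum_{i\notin I}\R_{\ge0}\bar E_i-\sum_{i\in I}\R_{\ge0}\bar E_i .
\]
In this notation \cite[Theorem 1.2]{BD} reads
\begin{equation}\label{eq:BD}
\Imm^\infty(X)=\mathbb P(\cN(X)),\qquad
\cN(X):=\Pic_\R(X)\setminus\bigcup_{I\text{ tempting}}C_I^\circ .
\end{equation}
The set $\cN(X)$ is a finite union of rational polyhedral cones. It is centrally symmetric, because the complement of a tempting set is tempting \cite[Remark 2.5]{BD}.

\smallskip
We call a piecewise linear function $\psi$ on $N_\R$ \emph{null} if the subset $\{\psi<m\}$ of $S$ is acyclic for all $m\in M_\R$ outside finitely many affine hyperplanes. This notion does not refer to a fan.

\begin{lemma}\label{lem:null}
The class of a $\Sigma$-piecewise linear function $\psi$ lies in $\cN(X)$ if and only if $\psi$ is null.
\end{lemma}

\begin{proof}
The interior $C_I^\circ$ is the image of an open orthant of $\R^n$. So it contains the class of $\psi$ if and only if, for some $m$, the function $\psi-m$ is negative at $v_i$ for $i\in I$ and positive at the other $v_i$. This is an open condition on $m$. When it holds, $\{\psi<m\}$ deformation retracts onto $\Sigma|_I$, by shrinking to zero the coordinates of the positive vertices in each simplex.
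\end{proof}

The next statement is a small elaboration of the proof of \eqref{eq:BD} in \cite{BD}. For $d=2$ compare \cite[Section 4]{Wang}.

\begin{proposition}\label{prop:bounded}
There is a line bundle $\cL_0$ such that $\cL_0\otimes\cL$ is immaculate whenever $\cL$ maps to $\cN(X)$. The image of $\Imm(X)$ lies within a bounded distance of $\cN(X)$.
\end{proposition}

\begin{proof}
By \cite[Proposition 3.1, Lemma 3.2]{BD}, some line bundle $\cL_0$ has image $z_0$ with $q_I-z_0\in C_I^\circ$ for all tempting $I$. If $z_0+z\in q_I+C_I$, then $z\in C_I^\circ$. Hence $z_0+\cN(X)$ meets no forbidden cone, and the line bundles mapping to it are immaculate \cite[Remark 2.4]{BD}.

By \cite[Proposition 2.3, Lemma 4.1]{BD}, for each tempting $I$ some translate of $C_I$ misses the image of $\Imm(X)$. Hence this image is covered by finitely many polyhedra of the form $\{h_I\le c\text{ for all tempting }I\}$, where $h_I\ge0$ is one of the facet inequalities of $C_I$. Such a polyhedron is within bounded distance of its recession cone, which lies in $\cN(X)$.
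\end{proof}

Now let $d=3$, and let $H\subset S$ be a great circle with rational equation $h=0$. Near all but finitely many points $x\in H$, a piecewise linear function $\psi$ is the sum of a linear function and $\omega(x)\max(h,0)$. We call $\omega(x)$ the \emph{bend} of $\psi$ at $x$.

The following linear constraint will let us rule out unwanted null functions. Its proof combines the count of sign changes from \cite[Section 4]{BW} with an invariant of the kind Hadwiger used for scissors congruence.

\begin{lemma}\label{lem:bend}
If $\psi$ is null, then $\omega(x)+\omega(-x)$ is constant along $H$.
\end{lemma}

\begin{proof}
Choose a centrally symmetric simplicial fan $\Sigma$ on whose cones $\psi$ is linear and in which $H$ is a union of walls. Let $v$ be a vertex on $H$, and let $u\in h^\perp$ be independent of $v$. For $w=\pm v$ and small $\varepsilon>0$ put
\[
\delta(w)=\omega(w+\varepsilon u)-\omega(w-\varepsilon u).
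\]
The function $\omega(x)+\omega(-x)$ jumps by $\delta(v)-\delta(-v)$ at $v$, so we must show that $\delta(v)=\delta(-v)$.

Let $A_w\subset M_\R$ be the plane $m(w)=\psi(w)$. For generic $m\in A_w$, let $2\kappa_w(m)$ be the number of sign changes of $\psi-m$ around the link of $w$. Adding $w$ to the set $I$ of vertices where $\psi<m$ changes the Euler characteristic of $\Sigma|_I$ by $1-\kappa_w(m)$. When $m$ crosses $A_v$ at a generic point with $m(v)$ increasing, $v$ enters $I$; if $A_v=A_{-v}$, then $-v$ leaves $I$ at the same time. The Euler characteristic stays equal to $1$. So either $A_v=A_{-v}$ and $\kappa_v=\kappa_{-v}$, or $\kappa_v$ and $\kappa_{-v}$ are both identically $1$.

It remains to recover $\delta(w)$ from the jumps of $\kappa_w$. Along each line $\{m_0+th\}$ in $A_w$, take the jump of $\kappa_w$ in the direction of increasing $m(u)$ and integrate it over $t\in\R$. Then sum over these lines. The only contributions come from the two neighbours $x_\pm$ of $w$ on $H$, in the directions $\pm u$, through the lines $m(x_\pm)=\psi(x_\pm)$.

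Put $\omega_\pm=\omega(w\pm\varepsilon u)$. For $x_+$, choose $m_0$ so that $\psi-m_0=\omega_+\max(h,0)$ on the two triangles containing the wall $wx_+$. At their third vertices, $\psi-m_0-th$ has the signs of $\omega_+-t$ and of $t$. The sign at $x_+$ changes from positive to negative. So the jump is $\operatorname{sgn}\omega_+$ for $t$ between $0$ and $\omega_+$, and zero otherwise, and $x_+$ contributes $\omega_+$. At $x_-$ the sign changes in the opposite way, and the contribution is $-\omega_-$. The total is $\delta(w)$.
\end{proof}

\section{Nets and Pinwheels}\label{sec:nets}

In this section $N=\Z^3$. We identify the open upper hemisphere of $S$ with the plane $\mathbb A=\{x_3=1\}$, so that $M_\R$ is the space of affine functions on $\mathbb A$. A piecewise affine function $\phi$ on a region of $\mathbb A$ is \emph{saddle} if no function $\phi-m$ with $m\in M_\R$ has a strict local extremum at an interior point.

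Fix an open disc $\Omega\subset\mathbb A$. A \emph{net} is a finite plane graph $\Gamma$ with rational vertices and straight edges, such that no vertex lies on $\partial\Omega$ and every edge has an endpoint in $\Omega$. The edges leaving $\Omega$ are its \emph{legs}. Let $V(\Gamma)$ be the space of continuous functions on $\Omega$ that are affine on each component of $\Omega\setminus\Gamma$, modulo affine functions.

Across an edge, the affine piece of such a function jumps by the bend times an equation of the edge. As in the Maxwell--Cremona correspondence, an element of $V(\Gamma)$ is the same as a choice of bends for which the jumps sum to zero around each vertex in $\Omega$. Only these vertices matter for the saddle condition. We call $\Gamma$ \emph{transparent} if an element of $V(\Gamma)$ is determined by its bends on the legs.

\smallskip
A \emph{frame} for $\Gamma$ is a rational convex polygon $Q\subset\Omega$ which has a vertex on each leg, and whose interior contains all vertices of $\Gamma$ in $\Omega$. To find one, take the points where the legs cross a circle close to $\partial\Omega$, add many further points of this circle, and perturb them to rational points, staying on the legs. The numbers of vertices between consecutive legs can be any sufficiently large integers.

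Let $p_1,\dots,p_k$ be the vertices of $Q$ in cyclic order. Let $\ell_i$ be a rational equation of the side $p_ip_{i+1}$, positive inside $Q$. The sides visible from a point of $\mathbb A\setminus Q$ form a proper cyclic interval. Therefore $S$ is tiled by $Q$, $-Q$ and the lunes
\[
B_i=\{\ell_{i-1}\ge0\ge\ell_i\}.
\]
The lune $B_i$ is bounded by two semicircles from $p_i$ to $-p_i$, one through $p_{i+1}$ and one through $-p_{i-1}$. Choose rational numbers $c_i>0$ and put $h_i=\ell_{i-1}+c_i\ell_i$. The \emph{pinwheel} consists of the pairwise disjoint semicircles
\[
\gamma_i=B_i\cap\{h_i=0\}
\]
from $p_i$ to $-p_i$. It cuts the annulus between $Q$ and $-Q$ into the regions
\[
R_i=(B_i\cap\{h_i\ge0\})\cup(B_{i+1}\cap\{h_{i+1}\le0\}).
\]
The boundary of $R_i$ consists of $\gamma_i$, $\gamma_{i+1}$, the side $p_ip_{i+1}$ and its antipode.

Let $\phi\in V(\Gamma)$, and let $f_i$ be its affine piece along the side $p_ip_{i+1}$. Then
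\[
f_i-f_{i-1}=\omega_i(\ell_{i-1}-b_i\ell_i),
\]
where $\ell_{i-1}-b_i\ell_i$, with $b_i>0$, is an equation of the leg through $p_i$, and $\omega_i$ is the bend on it. If $p_i$ is not on a leg, we put $\omega_i=0$ and $b_i=1$. We wish to extend $\phi|_Q$ by a linear function $g_i=f_i+\tau_i\ell_i$ on each $R_i$. Continuity along $\gamma_i$ means that $g_i-g_{i-1}=\rho_ih_i$ for some $\rho_i$. Comparing coefficients of $\ell_{i-1}$ and $\ell_i$, we get
\begin{equation}\label{eq:rec}
\rho_i=\omega_i-\tau_{i-1},\qquad
\tau_i=(b_i+c_i)\,\omega_i-c_i\tau_{i-1}.
\end{equation}

Our first use of \eqref{eq:rec} is to impose linear equations without disturbing the saddle condition.

\begin{lemma}\label{lem:cut}
Let $\Gamma$ be a transparent net whose legs are divided into blocks of cyclically consecutive legs. For each block, fix a linear combination of the bends on its legs, with all coefficients rational and nonzero. Let $V'\subseteq V(\Gamma)$ be the common kernel. Then there are a transparent net $\Gamma'$ and a rational isomorphism $V(\Gamma')\cong V'$ under which the saddle functions correspond to each other.

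The kernel of any rational linear form on $V(\Gamma)$ arises in this way, with a single block.
\end{lemma}

\begin{proof}
Choose a frame and a pinwheel. Let $\Gamma'$ consist of $\Gamma\cap Q$, of initial segments of the rays $\gamma_i\cap\mathbb A$ long enough to leave $\overline\Omega$, and of the sides of $Q$, except that we omit one side between the last leg of each block and the first leg of the next. An element of $V(\Gamma')$ is an element of $V(\Gamma)$ together with a solution of \eqref{eq:rec} in which $\tau_i=0$ on the omitted sides.

Let $p_1,\dots,p_e$ be the vertices between two successive omitted sides, so that $\tau_0=\tau_e=0$. By \eqref{eq:rec}, a solution along this chain is unique, and it exists if and only if
\[
\sum_{i=1}^e(-1)^{e-i}(b_i+c_i)\,c_{i+1}\cdots c_e\,\omega_i=0 .
\]
If $p_i$ and $p_j$, with $i<j$, lie on consecutive legs, the ratio of their coefficients is
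\[
(-1)^{j-i}\,\frac{b_i+c_i}{b_j+c_j}\;c_{i+1}\cdots c_j .
\]
The sign of a bend does not depend on the frame. So we may choose the frame with $j-i\ge2$ of the parity that gives this ratio the required sign. We then choose $c_{i+1}$ to give it the required absolute value, and take the remaining constants equal to $1$. Thus $V(\Gamma')\cong V'$.

Near $p_i$ the extended function is affine on the half-plane $\ell_{i-1}\le0$, so the saddle condition holds there automatically. If all $\rho_i$ vanish, then $\omega_i=\tau_{i-1}$ and $\tau_i=b_i\omega_i$. Starting from $\tau_0=0$, we find that all $\omega_i$ vanish. Hence $\Gamma'$ is transparent.

Finally, by transparency any rational linear form is a combination of the bends on the legs. The jumps across the legs sum to zero. Evaluating this identity at a general rational point gives a relation among these bends with no zero coefficient. Adding a large multiple of it makes all coefficients of our form nonzero.
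\end{proof}

\begin{proposition}\label{prop:net}
For $K$ as in Theorem~\ref{thm:main}, there are a net $\Gamma$ and a rational isomorphism $\R^s\cong V(\Gamma)$ that takes $K$ onto the set of saddle functions.
\end{proposition}

\begin{proof}
The complement of $K$ is a finite union of sets $\{\lambda_1>0,\dots,\lambda_e>0\}$, with $\lambda_i$ rational linear forms. Since $K=-K$, the set $K$ is defined by finitely many \emph{tests} of the form
\[
\lambda_1,\dots,\lambda_e\ \text{ are neither all positive nor all negative.}
\]
We add the vacuous tests $(\lambda,-\lambda)$ for the coordinate functions $\lambda$ of $\R^s$.

To a test of length $e$ we associate a star with $e+2$ edges. Their directions are $w_\pm=(\pm\varepsilon,-1)$ and $u_i=(\varepsilon t_i,1)$, where $-1<t_1<\dots<t_e<1$ are rational. Take the centre as the origin. A function linear on each sector can be normalized to vanish at $w_\pm$, and then its values $y_i$ at $u_i$ are free coordinates.

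If all $y_i$ are positive, subtracting a small positive multiple of the second coordinate creates a strict minimum. Conversely, suppose that subtracting a linear function $m$ creates a strict minimum. Then $m(w_\pm)<0$. As $-u_i$ is a positive combination of $w_\pm$, we get $y_i>m(u_i)>0$. Maxima are treated in the same way. So the function is saddle if and only if $(y_1,\dots,y_e)$ passes the test.

Place one star for each test along the horizontal diameter of $\Omega$. For small rational $\varepsilon$ they are disjoint and form a net $\Gamma_0$, which is transparent because every edge is a leg. Setting $y_i=\lambda_i$ in each star embeds $\R^s$ in $V(\Gamma_0)$, and $K$ is the preimage of the set of saddle functions. Now cut $V(\Gamma_0)$ down to $\R^s$ by Lemma~\ref{lem:cut}, one hyperplane at a time.
\end{proof}

Our second use of \eqref{eq:rec} turns saddle functions into null functions. Given a net $\Gamma$, choose a frame $Q$ and take all $c_i=2$. Let $G\subset S$ be the union of $(\Gamma\cap Q)\cup\partial Q$, its antipode, and the pinwheel. Since $(-2)^k\ne1$, the cyclic system \eqref{eq:rec} has a unique solution for each $\phi\in V(\Gamma)$. We define a positively homogeneous function $\hat\phi$ on $N_\R$ by
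\[
\hat\phi(\pm x)=\pm\phi(x)\ \text{ for }x\in Q,\qquad \hat\phi=g_i\ \text{ on }R_i .
\]
It is continuous and bends only along $G$. The map $\phi\mapsto\hat\phi$ is rational, linear, and injective modulo $M_\R$.

\begin{proposition}\label{prop:close}
The null functions that bend only along $G$ are exactly the functions $\hat\phi$ with $\phi\in V(\Gamma)$ saddle.
\end{proposition}

\begin{proof}
Let $\psi$ be null and bend only along $G$, and put $\phi=\psi|_Q$. As $\psi$ is linear on each $R_i$, it equals $\hat\phi$ outside the interior of $-Q$. The great circle through an edge of $\Gamma\cap Q$ meets the interior of $Q$, so it contains no $\gamma_i$. Outside $\pm Q$ it therefore meets $G$ in finitely many points, and the constant of Lemma~\ref{lem:bend} is zero for this circle. Thus the bends of $\psi$ on the edge and on its antipode are opposite, as are those of $\hat\phi$. So $\psi-\hat\phi$ is linear on $-Q$. It vanishes on the boundary, whence $\psi=\hat\phi$.

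Next, $\phi$ fails to be saddle if and only if, for some generic $m$, the curve $\{\phi=m\}$ has a closed component in $Q$. Indeed, a strict local extremum is surrounded by closed level curves, and these persist under perturbation. Conversely, inside a closed component $\phi-m$ has a nonzero extremum. It is strict once $m$ is perturbed so that the values at the vertices of a triangulation are distinct. If there is a closed component, then it and its antipode are two components of $\{\hat\phi=m\}$, so $\hat\phi$ is not null.

Suppose now that $\phi$ is saddle. We replace $\phi$ by $\phi-m$ with $m$ generic, and show that $U=\{\hat\phi<0\}$ is contractible. On each semicircle from $p_i$ to $-p_i$ in $B_i$, the function $\hat\phi$ is linear and has exactly one zero. So the zero set in $B_i$ is a single arc joining the two boundary semicircles. If $\phi$ has constant sign on $\partial Q$, it has constant sign on $Q$. The arcs then form one circle, and $U$ is a disc.

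Otherwise, let $z_1,\dots,z_{2e}$ be the zeros of $\phi$ on $\partial Q$, in the cyclic order of the $p_i$. If $z_j$ lies on $p_ip_{i+1}$, the zero curve leaving $Q$ at $z_j$ first crosses $B_i$. If $\phi(p_{i-1})$ and $\phi(p_i)$ have opposite signs, it arrives at the antipode of the side $p_{i-1}p_i$. If not, it arrives at the arc from $p_i$ to $-p_{i-1}$ and continues into $B_{i-1}$. Repeating this, we see that it ends at $-z_{j-1}$. Hence the part of $U$ in the annulus consists of $e$ strips. Each joins a negative interval $(z_j,z_{j+1})$ of $\partial Q$ to the antipode of the positive interval $(z_{j-1},z_j)$.

Inside $Q$ the zero set consists of $e$ disjoint arcs. They cut $Q$ into $e+1$ discs, whose adjacency graph is a tree. The set $U$ is the union of the negative discs, the antipodes of the positive discs, and the strips. Each of the $e$ arcs has exactly one end $z_j$ at which $\phi$ passes from positive to negative along $\partial Q$. The strip attached to $(z_j,z_{j+1})$ joins the negative disc on one side of this arc to the antipode of the positive disc on the other. So $U$ is homotopy equivalent to the tree.
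\end{proof}

\section{Choosing the Fan}\label{sec:fan}

A fan containing $G$ has additional walls, and these could carry additional null functions. We now show how to avoid this while keeping the fan smooth and projective. An elementary lemma comes first.

\begin{lemma}\label{lem:lattice}
Given at most four primitive vectors $x_j\in\Z^3$ and a nonempty open cone $U\subseteq\R^3$, there is $y\in U\cap\Z^3$ such that each pair $x_j,y$ is part of a basis of $\Z^3$.
\end{lemma}

\begin{proof}
Call $y$ \emph{good} at a prime $p$ if its reduction lies on none of the lines $\mathbb F_px_j$. We need $y$ to be good at every prime. Choose $y_1\in U\cap\Z^3$ parallel to no $x_j$, and let $b$ be the product of the finitely many primes at which it is not good. Four lines never cover $\mathbb F_p^3$. So we can choose $y_0$ good at these primes, with $D=\prod_j\det(x_j,y_0,y_1)\ne0$.

Let $c$ be the product of the primes dividing $D$ but not $b$. Put $y=cy_0+ty_1$, where $t$ is a large multiple of $b$ prime to $c$. Then $y\in U$. Modulo $p$, the vector $y$ is a nonzero multiple of $y_0$ if $p\mid b$, and of $y_1$ if $p\mid c$. For the other primes, $x_j,y_0,y_1$ is a basis of $\mathbb F_p^3$ and $c$ is a unit. In each case $y$ is good.
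\end{proof}

\begin{proposition}\label{prop:fan}
Let $d=3$, and let $G\subset S$ be a finite union of arcs of rational great circles with rational endpoints. There is a smooth projective fan $\Sigma$ such that $G$ is a union of walls and every null $\Sigma$-piecewise linear function bends only along $G$.
\end{proposition}

\begin{proof}
We use two standard facts \cite[Proposition 11.1.6, Theorem 11.1.9]{CLS}. Star subdivisions preserve projectivity, and every fan can be made smooth by star subdivisions that leave its smooth cones intact.

\smallskip
\emph{Step 1: a first fan.} Choose a rational arrangement of great circles in which $G$ is a union of faces and all chambers have diameter less than $\pi/4$. Its fan is projective. Let $\Sigma_0$ be a smooth projective refinement.

\smallskip
\emph{Step 2: removing walls.} We remove, one at a time, the walls of $\Sigma_0$ that do not lie in $G$. At each stage the fan will be simplicial and projective, with smooth walls and with triangles of diameter less than $\pi/4$. Let $ab$ be the wall to be removed, and let $abx$ and $aby$ be the adjacent triangles. We choose new vertices $x'$ and $y'$ inside them, close to $a+b$, and replace the two triangles by
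\[
axx',\quad bxx',\quad ayy',\quad byy',\quad ax'y',\quad bx'y'.
\]

To see that this can be done projectively, let $g$ be strictly convex on the star subdivision at $a+b$. Take $x'=a+b+\varepsilon x$ and $y'=a+b+\varepsilon y$, and interpolate the values of $g$ linearly on the new fan. The result equals $g$ outside the last two triangles, so it is strictly convex across every wall except possibly $x'y'$. As $\varepsilon\to0$, the condition for $x'y'$ tends to the true inequality $g(a+b)<g(a)+g(b)$. So the new fan is projective for small $\varepsilon$.

Projectivity and the bound on diameters persist when $x'$ and $y'$ vary in small open cones. By Lemma~\ref{lem:lattice} we can choose first $x'$ and then $y'$ so that all new walls are smooth. We can also require each new vertex to avoid all planes spanned by two earlier vertices. Let $\Sigma_1$ be the fan obtained at the end.

\smallskip
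\emph{Step 3: null functions on $\Sigma_1$.} Every wall of $\Sigma_1$ outside $G$ has a new vertex. Consider a wall $xy$ with $y$ new and $x$ earlier than $y$. The only other vertex that can lie on its great circle is $-x$, which is too far from $y$ to span a wall with it. Therefore:
\begin{equation}\label{eq:alone}
\text{a wall of $\Sigma_1$ with a new vertex is the only wall on its great circle.}
\end{equation}
By Lemma~\ref{lem:bend}, a null $\Sigma_1$-piecewise linear function has bend zero on such a wall. So it bends only along $G$.

\smallskip
\emph{Step 4: resolution.} Let $\Sigma$ be a smooth projective refinement of $\Sigma_1$ containing all its smooth cones, in particular all its walls. It suffices to show that a null $\Sigma$-piecewise linear function $\psi$ is linear on each triangle $\sigma=abc$ of $\Sigma_1$.

Suppose not. Then $\sigma$ is not smooth, so it has a new vertex, say $a$. After subtracting a linear function and possibly changing sign, we may assume that $\psi$ vanishes on $\partial\sigma$ and is negative somewhere in $\sigma$. Let $O\subset M_\R$ be the open octant $m(a),m(b),m(c)<0$. Let $P_{\rm in}$ and $P_{\rm out}$ be the polyhedra defined by $m(w)\le\psi(w)$, where $w$ runs over the vertices of $\Sigma$ in $\sigma$ and outside $\sigma$, respectively.

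For generic $m\in O$, the set $\{\psi<m\}$ is nonempty, connected and disjoint from $\partial\sigma$. So $m$ lies in exactly one of the two polyhedra. Points deep inside $O$ lie in $P_{\rm in}$, and points near the origin do not. By convexity, the two polyhedra meet $O$ in the two sides of a plane. Comparing their defining inequalities, we find a vertex $v$ in the interior of $\sigma$ such that $-v$ is also a vertex, $\psi(-v)=-\psi(v)$, and the plane is $m(v)=\psi(v)$. It meets $\overline O$ in a triangle $T$, and $\psi\ge m$ everywhere for all $m\in T$.

Take a generic point $m$ of the side $m(a)=0$ of $T$. Then $\psi-m$ vanishes at $v$, $a$ and $-v$. Suppose it vanishes at a vertex $w$. By genericity, the same is true for all points of that side, so $w=\alpha a+\beta v$. For $m'$ in the interior of $T$ we get $\alpha\,m'(a)=m'(w)-\psi(w)\le0$, so $\alpha\ge0$. Thus $w$ lies on the semicircle $\gamma$ from $v$ through $a$ to $-v$.

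Add to $m$ a small linear form that is negative at $v$ and positive at the other vertices on $\gamma$. Now $\psi-m$ vanishes at no vertex, and the vertices where it is negative lie on $\gamma$ and include $a$ and $-v$. They span a connected subcomplex, since $\psi$ is null. So the arc of $\gamma$ from $a$ to $-v$ is a union of walls of $\Sigma$.

This arc has length more than $3\pi/4$. If it left $a$ through the interior of a triangle of $\Sigma_1$, it would cross the opposite side, which is a wall of $\Sigma$. That is impossible, so it begins with a wall of $\Sigma_1$. For the same reason it continues with a second one. This contradicts \eqref{eq:alone}.
\end{proof}

To raise the dimension, we form a twisted $X$-bundle over $\mathbb P^1$ and flip one invariant section.

\begin{lemma}\label{lem:raise}
Suppose that $d\ge3$ and that the fan of $X$ has more maximal cones than rays. Then there is a stack $X'$ of dimension $d+1$ with the same property, and an injective rational linear map $\Pic_\R(X)\to\Pic_\R(X')$ taking $\cN(X)$ onto $\cN(X')$. If $X$ is a smooth projective variety, so is $X'$.
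\end{lemma}

\begin{proof}
Some maximal cone $\sigma$, say with vertices $v_1,\dots,v_d$, contains no $-v_i$ in its interior. Then $u=v_1+\dots+v_d$ is collinear with no $v_i$. In $N\oplus\Z$ put $e_+=(u,1)$ and $e_-=(0,-1)$. Let $\Sigma^+$ be the complete fan whose maximal cones are spanned by a maximal cone of $\Sigma$ and one of $e_\pm$. We have
\begin{equation}\label{eq:circuit}
e_++e_-=v_1+\dots+v_d .
\end{equation}
So the cone spanned by $B=\{v_1,\dots,v_d,e_+,e_-\}$ has two triangulations. Let $\Sigma'$ be obtained from $\Sigma^+$ by replacing the simplices $B\setminus\{e_\pm\}$ with the simplices $B\setminus\{v_i\}$. If $\Sigma$ has $f>n$ maximal cones, then $\Sigma'$ has $2f+d-2>n+2$. If $\Sigma$ is smooth, so is $\Sigma'$, by \eqref{eq:circuit}.

A class in $\Pic_\R(X')$ has a unique representative vanishing at $v_1,\dots,v_d,e_-$. We write it as $(\psi,t)$, where $\psi$ is the $\Sigma$-piecewise linear function with the same values at all $v_i$, and $t$ is the value at $e_+$.

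Suppose that $\psi$ is strictly convex. On $\Sigma^+$, the pair $(\psi,0)$ gives the function $(y,z)\mapsto\psi(y-\max(z,0)u)$. Every linear piece of $\psi$ other than the one on $\sigma$ is negative at $u$. So this function is strictly convex across every wall except $\sigma$, and it is linear on the cone spanned by $B$. By \eqref{eq:circuit}, the pair $(\psi,t)$ is strictly convex on $\Sigma'$ for small $t<0$. Thus projectivity is preserved.

For a set $J$ of vertices, the complexes $\Sigma^+|_J$ and $\Sigma'|_J$ become equal after adding the full simplex on $J\cap B$. Suppose that $J\cap B$ is neither $\{e_+,e_-\}$ nor $\{v_1,\dots,v_d\}$. Then this simplex is empty or meets each complex in a cone, so the two complexes are homotopy equivalent.

Subtract $(m,\mu)\in M_\R\oplus\R$ from $(\psi,t)$. The values at $v_i$, $e_-$ and $e_+$ become
\[
\psi(v_i)-m(v_i),\qquad \mu,\qquad t-m(u)-\mu .
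\]
Let $J$ be the set of negative vertices, and let $I=J\setminus\{e_+,e_-\}$. Then $\Sigma^+|_J$ is $\Sigma|_I$, its cone or its suspension, according as $J$ contains none, one or both of $e_\pm$.

If $t=0$, the two exceptional values of $J\cap B$ are excluded by \eqref{eq:circuit}. For generic $m$ we can choose $\mu$ so that the values at $e_\pm$ have the same sign. Hence $(\psi,0)$ is null if and only if $\psi$ is null.

If $t>0$, choose $m$ positive at $v_1,\dots,v_d$, with $m(u)=t$ and $m(v_i)\ne\psi(v_i)$ for all $i$. This is possible by the choice of $u$. Perturbing $(m,0)$, we can make the values at $e_\pm$ both negative or both positive, without changing $I$. In the first case $\Sigma'|_J$ is homotopy equivalent to the suspension of $\Sigma|_I$. In the second it is $\Sigma|_I$ with the single simplex $\sigma$ removed. By Euler characteristics these are not both acyclic, so $(\psi,t)$ is not null. By symmetry the same holds for $t<0$.
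\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorems~\ref{thm:class} and~\ref{thm:main}]
Let $K$ be as in Theorem~\ref{thm:main}. Take the net of Proposition~\ref{prop:net}, form the graph $G$ of Proposition~\ref{prop:close}, and take the fan of Proposition~\ref{prop:fan}. By Lemma~\ref{lem:null}, we obtain a smooth projective toric threefold $X$ and an injective rational linear map $\iota:\R^s\to\Pic_\R(X)$ with
\[
\cN(X)=\iota(K).
\]
The fan has $n>4$ rays and $2n-4$ maximal cones. So Lemma~\ref{lem:raise} gives the same conclusion in every dimension $d\ge3$. By \eqref{eq:BD}, this proves (a)$\Rightarrow$(c) in Theorem~\ref{thm:class}. The implication (c)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(a) follows from \eqref{eq:BD}.

For Theorem~\ref{thm:main}, take $\cL_0$ from Proposition~\ref{prop:bounded}. Multiply $\iota$ by a positive integer so that the images $\cL_1,\dots,\cL_s$ of the basis vectors lie in $\Pic(X)$. The line bundles with $a\in K$ are then immaculate. A lattice point outside a rational cone violates one of its integral inequalities by at least $1$, so the distance from $\Z^s\setminus K$ to $K$ is positive. If the multiplier is large enough, the line bundles with $a\notin K$ are therefore too far from $\cN(X)$ to be immaculate. This proves (a). Part (b) follows from Proposition~\ref{prop:bounded}, since $K$ lies within a bounded distance of $K\cap\Z^s$.
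\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
By \eqref{eq:BD}, the question is whether $\cN(X)\ne\{0\}$. The cones making up $\cN(X)$ are bounded by hyperplanes spanned by classes $\bar E_i$. So if $\cN(X)\ne\{0\}$, Cramer's rule gives a nonzero $\psi\in\cN(X)$ of polynomial size. To verify that $\psi$ is null, we list the $O(n^d)$ chambers cut out by the hyperplanes $m(v_i)=\psi(v_i)$ and compute the homology of $\Sigma|_I$ for each. Thus the problem is in NP.

\smallskip
For hardness we may take $d=3$, by Lemma~\ref{lem:raise}. We reduce from the partition problem, which is NP-complete \cite{Karp}: given positive integers $a_1,\dots,a_s$ with $s\ge3$, is $\sum\pm a_j=0$ for some choice of signs?

Let $\Gamma_0$ be a row of $s$ disjoint crosses, each formed by two nearly vertical segments. The bends $\alpha_j,\beta_j$ on the two segments of the $j$-th cross are coordinates on $V(\Gamma_0)$, and the saddle condition is that $\alpha_j\beta_j\le0$ for all $j$. Put $y_j=\alpha_j+\beta_j$ and consider the equations
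\begin{equation}\label{eq:partition}
\alpha_j+\beta_j=\alpha_{j+1}-\beta_{j+1}\quad(j\in\Z/s),\qquad \sum_ja_jy_j=0 .
\end{equation}
They give $4\alpha_j\beta_j=y_j^2-y_{j-1}^2$. So a solution is saddle if and only if $|y_1|=\dots=|y_s|$. Hence a nonzero saddle solution exists if and only if the partition problem is solvable.

The equations with $1\le j\le s-1$ can be imposed by a single application of Lemma~\ref{lem:cut}. The $j$-th block consists of the upper legs of the crosses $j$ and $j+1$ if $j$ is odd, and of their lower legs if $j$ is even. The two unused legs of the first cross are adjacent to the first block, and we add them to it, splitting each coefficient equally between opposite legs. We treat the last cross in the same way. Two more applications impose the rest of \eqref{eq:partition}.

Now form $G$, and carry out Steps 1--3 of the proof of Proposition~\ref{prop:fan} without requiring smoothness or projectivity. For $\Sigma_0$ take the barycentric subdivision of the arrangement. The stack of the resulting simplicial fan $\Sigma_1$ has infinitely many immaculate line bundles if and only if the partition problem is solvable.

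It remains to bound the running time. We use four frames in all. Before choosing each, we arrange that the vertices in $\Omega$ lie in the concentric disc of half the radius. This is possible for $\Gamma_0$, and afterwards we may double $\Omega$ and prolong the legs, which lie on disjoint rays. A frame then needs only a bounded number of vertices per leg, and it is found by rounding points of a circle to polynomially many digits. The constants $c_i$ are explicit quotients. So $G$ and $\Sigma_0$ are computed in polynomial time.

In Step 2, a vertex opposite to the wall $ab$ is either the vertex $x$ of a triangle $abx$ of $\Sigma_0$, or a new vertex near $a+x$ or $b+x$. Hence any two points on opposite sides of the wall and within $\varepsilon$ of $a+b$ may be used. Here $\varepsilon$ is the same for all walls, and $\log(1/\varepsilon)$ is polynomially bounded. Each new vertex must avoid polynomially many planes, so it can be found by searching a grid of polynomial size.
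\end{proof}

\begin{remark}
The condition of \cite{BW} asks for a nonlinear $\Sigma$-piecewise linear function whose linear pieces lie in an affine hyperplane of $M_\R$. Up to a linear function, such a function is constant along a family of parallel lines, so it is null. For $d=3$ it bends along at least two semicircles with common ends. The only semicircles in $G$ are the $\gamma_i$, which are disjoint. So none of the threefolds above satisfies the condition, although $\Imm(X)$ is infinite whenever $K\ne\{0\}$.
\end{remark}

\begin{remark}
The Picard rank of our varieties is much larger than $s$, and we do not determine which sets occur for a given rank. Also, the resolution in Proposition~\ref{prop:fan} may add exponentially many rays. For this reason Theorem~\ref{thm:np} is proved for stacks, and we do not know whether the problem remains NP-hard for smooth projective toric varieties.
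\end{remark}

\end{document}
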